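\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
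\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[As Easy as $\Q$ in Two Variables]{As Easy as $\Q$ in Two Variables:
Hilbert's Tenth Problem for Subrings of Prescribed Natural Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisentr\"ager, Miller, Park and Shlapentokh constructed computably enumerable
sets $\calS$ of primes, of prescribed lower density, such that Hilbert's Tenth
Problem over $\Z[\calS^{-1}]$ is Turing equivalent to the problem over $\Q$.
We construct such sets with prescribed natural density, and we make the
equivalence hold also for equations in two variables, where the recent
diophantine definitions of $\Z$ in $\Q$ do not apply.

The main step is to show that any set of primes can be enlarged effectively, by a
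set of natural density zero, so that a curve has a point over the resulting ring
whenever it has one over every semilocal subring of $\Q$ containing that ring.
We also find one computable set of Dirichlet density zero all of whose supersets
have this property. It can be given natural density zero if the Dedekind zeta
functions have a common zero-free half-plane. The results extend to all number
fields.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Hilbert's Tenth Problem over a ring $R$ is the problem of deciding which
polynomials have a zero with coordinates in $R$. We write $\HTP(R)$ for the set of
those polynomials. By the work of Davis, Putnam, Robinson and Matiyasevich
\cite{DPR,Mat}, every computably enumerable (c.e.) set of integers is diophantine,
and so $\HTP(\Z)$ is Turing equivalent to the Halting Problem.

Every subring of $\Q$ has the form $\Z[\calS^{-1}]$ for a set $\calS$ of primes,
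and the density of $\calS$ measures where the ring lies between $\Z$ and $\Q$.
Poonen \cite{Po} proved undecidability for certain computable sets $\calS$ of
natural density one, and other densities were treated in \cite{EES}.
Eisentr\"ager, Miller, Park and Shlapentokh then compared such rings with $\Q$
itself. Call a real number \emph{limit computable} if it is the limit of a
computable sequence of rationals. (These numbers are called computable in
\cite{EMPS}.)

\begin{theorem*}[\cite{EMPS}]
If $r\in[0,1]$ is limit computable, then $\HTP(\Z[\calS^{-1}])\equiv_T\HTP(\Q)$
for some c.e.\ set $\calS$ of lower density $r$.
\end{theorem*}

They left open whether $\calS$ can have natural density zero, and whether it can
be computable and co-infinite. In 2026 OpenAI \cite{OAI} announced that $\HTP(\Q)$
is undecidable, and diophantine definitions of $\Z$ in $\Q$ followed
\cite{ZQ,Sun2,BB1}. Bhargava and Burungale \cite{BB2} gave such a definition in
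every number field. As a consequence, the equivalence above holds for \emph{every}
c.e.\ set $\calS$, because both sides are as hard as a c.e.\ set can be.

This does not tell us whether the ring is as easy as $\Q$ on those equations for
which $\Q$ is known or expected to be easy. The principal such class is the
following.

\begin{definition}
$\HTP_2(R)$ is the set of polynomials in two variables with a zero in $R^2$.
\end{definition}

The set $\HTP_2(\Q)$ is decidable if Faltings's theorem is effective and elliptic
curves over $\Q$ have finite Shafarevich--Tate groups. In contrast, there are
computable sets $\calS$ for which $\HTP_2(\Z[\calS^{-1}])$ computes the Halting
Problem (Remark \ref{rem:conics}). So in two variables the choice of $\calS$
matters. The reductions of \cite{EMPS} and the definitions of $\Z$ in $\Q$ all
introduce new variables, and they do not apply here.

Our first result strengthens the theorem of \cite{EMPS} in this direction, with
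natural density in place of lower density.

\begin{theorem*}[Corollaries \ref{cor:main} and \ref{cor:computable}]
Let $r\in[0,1]$ be limit computable.
\begin{enumerate}
\item There is an infinite and co-infinite c.e.\ set $\calS$ of natural density
$r$ such that $R=\Z[\calS^{-1}]$ satisfies
\[
\HTP(R)\equiv_T\HTP(\Q)\qquad\text{and}\qquad\HTP_2(R)\equiv_T\HTP_2(\Q).
\]
\item There is an infinite and co-infinite computable set $\calS$ of natural
density $r$ such that $\HTP(R)\equiv_T\HTP(\Q)$ and $\HTP_2(R)\leq_T\HTP_2(\Q)$.
Solvability over this ring of a quadratic equation in any number of variables is
decidable.
\end{enumerate}
\end{theorem*}

The range of $r$ in (2) is the largest possible, since the natural density of a
computable set is limit computable. The clause $\HTP(R)\equiv_T\HTP(\Q)$ is the
known consequence of \cite{BB1} just described. The other assertions do not depend
on the work of 2026.

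The rings we build obey a semilocal-to-global principle: a curve has an $R$-point
as soon as it has a point over each semilocal subring of $\Q$ containing $R$. This
is Miller's HTP-genericity \cite{Mil}, restricted to curves. Theorem
\ref{thm:enlarge} shows that \emph{any} set of primes acquires the property after
a set of natural density zero is added to it. It is natural to ask whether one
added set can serve in all cases.

\begin{theorem*}[Theorem \ref{thm:universal}]
There is a computable set $\calT$ of primes, of Dirichlet density zero, such that
\[
\HTP_2(\Z[\calS^{-1}])\leq_T\calS\oplus\HTP_2(\Q)
\qquad\text{for every }\calS\supseteq\calT .
\]
Under \textup{(QRH)}, the set $\calT$ can be chosen of natural density zero.
\end{theorem*}

Here (QRH) is the statement that, for some $\theta>0$, no Dedekind zeta function
has a zero with real part greater than $1-\theta$. It follows from the Generalized
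Riemann Hypothesis. As reported in \cite{FSW}, a proof with $\theta=1/6000$ is
claimed in a preprint contributed by Cureton and Thorner. We use (QRH) only for
the last sentence of this theorem, which we have not been able to prove without it.

We also obtain complementary rings. Those of \cite{EMPS} are built with an oracle
for $\HTP(\Q)$, and only their upper or lower densities are controlled.

\begin{theorem*}[Corollary \ref{cor:complements}]
Let $r_1,\dots,r_m$ be nonnegative limit computable reals with sum $1$. The primes
can be partitioned into infinite computable sets $\calS_1,\dots,\calS_m$ such that
each $\calS_l$ has natural density $r_l$ and
$\HTP_2(\Z[\calS_l^{-1}])\leq_T\HTP_2(\Q)$.
\end{theorem*}

The constructions, in \S\ref{sec:examples} and \S\ref{sec:degrees}, follow the
plan of \cite{EMPS}. For each equation we either invert the denominators of a
solution or keep out finitely many primes that prevent one. To control natural
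density, we must find a solution whose new denominators form a small proportion of
\emph{every} initial segment of the primes. This is the main work of the paper,
and it is done in \S\ref{sec:sparse}. The difficult case is an elliptic curve of
arbitrary rank with arbitrary points removed. As in \cite{Po}, Serre's open image
theorem is one ingredient. The other is a matching argument for systems of
congruences. The algorithms we need are given in \S\ref{sec:oracle}, and number
fields are treated in \S\ref{sec:numberfields}.

We do not obtain a similar comparison for general equations in three variables.
Over $\Q$ the problem is undecidable in $27$ variables \cite{Sun1}, and in high
dimension the semilocal-to-global principle fails for every computable
co-infinite $\calS$ (Remark \ref{rem:highdim}).

\section{Some definitions and elementary facts}
\label{sec:definitions}

For computability theory we follow \cite{Soare}. Let $K$ be a fixed number field;
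the reader may take $K=\Q$ throughout. Let $\calP=\{\pp_1,\pp_2,\dots\}$ be its
set of finite primes, listed computably in order of nondecreasing norm. For
$\calS\subseteq\calP$, let $\calO_{K,\calS}$ be the ring of elements of $K$
integral outside $\calS$. Equations have coefficients in $K$. We first record what
is known about the full problem.

\begin{prop}
\label{prop:known}
If $\calS$ is c.e., then $\HTP(\calO_{K,\calS})\equiv_T\HTP(K)$.
\end{prop}
\begin{proof}
We have $\HTP(K)\leq_T\HTP(\calO_{K,\calS})$ for all $\calS$ by
\cite[Corollary 5.2 and \S6]{EMPS}. The set $\Z$ is diophantine in $K$, by
\cite{BB1} for $K=\Q$ and by \cite{BB2} in general. Hence $\HTP(K)$ computes every
c.e.\ set, including $\HTP(\calO_{K,\calS})$.
\end{proof}

When measuring sets of primes, \emph{we identify $\pp_i$ with its index $i$}.
This does not change natural densities.

\begin{definition}
A set $\calD\subseteq\calP$ is \emph{$\eps$-sparse} if
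$|\calD\cap[1,s]|\leq\eps s$ for every $s\geq1$. We put
\[
\sigma(\calD)=\sum_{i\in\calD}\frac1i,\qquad
\tau(\calD)=\sum_{i\in\calD}\frac1{i\log 3i}.
\]
\end{definition}

If $\sigma(\calD)\leq\eps$, then $\calD$ is $\eps$-sparse. An $\eps$-sparse set has
no element less than $1/\eps$. A union of $\eps_j$-sparse sets is
$(\sum\eps_j)$-sparse. Applying this to the tails of a union gives the following.

\begin{lemma}
\label{lem:union}
If each $\calD_j$ is finite and $\eps_j$-sparse, and $\sum\eps_j<\infty$, then
$\bigcup_j\calD_j$ has natural density zero. \qed
\end{lemma}

\begin{lemma}
\label{lem:densities}
Let $r_1,\dots,r_m$ be nonnegative limit computable reals with sum $1$. Then
$\calP$ can be partitioned into infinite computable sets $\calA_l$ of natural
density $r_l$.
\end{lemma}
\begin{proof}
Choose computable sequences of nonnegative rationals $r_{l,i}\to r_l$ with
$\sum_lr_{l,i}=1$. Put $i$ into the first $\calA_l$ for which
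$|\calA_l\cap[1,i-1]|<r_{l,i}\,i$. Each $\calA_l$ then has upper density at most
$r_l$, and so has density $r_l$ because $\sum r_l=1$. To make every part infinite,
redistribute the square indices cyclically.
\end{proof}

Next we describe the sets of points that the constructions will handle. For
$P\in K^n$, let $\den(P)$ be the set of primes at which some coordinate of $P$ is
not integral.

\begin{definition}
A \emph{family} is a subset of $K^n$ of one of the following two kinds.
\begin{enumerate}
\item A \emph{rational family} is a set $\{x(z):z\in K^d,\ g(z)\neq0\}$, where
$x=(g_1/g,\dots,g_n/g)$ and $g\neq0,g_1,\dots,g_n$ are polynomials over $\calO_K$.
\item An \emph{elliptic family} is a set
$\{x(Q):Q\in\Gamma,\ Q\text{ not a pole of }x\}$. Here $E$ is an elliptic curve
over $K$, $x\in K(E)^n$, and $\Gamma$ is an infinite subgroup of $E(K)$, given by
finitely many generators.
\end{enumerate}
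\end{definition}

A single point is a rational family. The defining data of all families can be
listed computably, since we do not require $\Gamma=E(K)$. Fix such a list
$\calF_1,\calF_2,\dots$.

\begin{definition}
A finite set $\calU$ of primes \emph{blocks} $X\subseteq K^n$ if $\calU$ meets
$\den(P)$ for every $P\in X$. A set $\calS$ \emph{settles} $X$ if either
$\den(P)\subseteq\calS$ for some $P\in X$, or $X$ is blocked by a finite set
disjoint from $\calS$. We call $\calS$ \emph{generic} if it settles every family.
\end{definition}

If $\calS$ settles each of finitely many subsets of $K^n$, it settles their union.
By Proposition \ref{prop:patterns} below, it is decidable whether a given $\calU$
blocks a given family.

\section{Examples of rings $R$ with $\HTP_2(R)\leq_T\HTP_2(\Q)$}
\label{sec:examples}

In this section and the next we take $K=\Q$. Propositions \ref{prop:move} and
\ref{prop:cover}, whose proofs are deferred to \S\ref{sec:sparse}, are stated for
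all $K$.

\subsection{Deciding equations over a generic ring}

The next proof is the argument of \cite{Mil}, combined with the algorithms of
\S\ref{sec:oracle}.

\begin{prop}
\label{prop:generic}
Let $\calS$ be generic and let $R=\Z[\calS^{-1}]$. Then $\calS$ settles $V(\Q)$
for every affine variety $V$ of dimension at most one, and
$\calS\oplus\HTP_2(\Q)$ decides whether $V$ has an $R$-point. In particular,
\[
\calS\leq_T\HTP_2(R)\leq_T\calS\oplus\HTP_2(\Q).
\]
Solvability over $R$ of a quadratic equation is decidable from $\calS$ alone.
\end{prop}
\begin{proof}
By Proposition \ref{prop:decompose}, we can write $V(\Q)$ as a finite union of
families, using the oracle $\HTP_2(\Q)$. For a quadratic equation no oracle is
needed. Thus $\calS$ settles $V(\Q)$. Using $\calS$, search simultaneously for an
$R$-point of $V$ and for a finite set disjoint from $\calS$ that blocks all these
families. Exactly one search succeeds. Finally, a prime $p$ lies in $\calS$ if and
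only if $pX-1$ has a zero in $R$.
\end{proof}

\begin{remark}
\label{rem:conics}
Some condition on $\calS$ is needed, as one sees by adapting the conics used by
Kramer and Miller \cite{KM}. We enumerate a set $\calS$ of odd primes in increasing
order, so that it is computable. At stage $s$, choose a new prime
$q_s\equiv1\bmod4$ such that the primes already in $\calS$ are inert in
$\Q(\sqrt{-q_s})$. If $e\leq s$ now enters the Halting Problem, add to $\calS$ a
large prime $p=(u^2+q_ev^2)/2$, with $u,v$ odd, that is inert in $\Q(\sqrt{-q_j})$
for all $j\leq s$ other than $e$. Such primes exist by Chebotarev's theorem,
because the Hilbert class field of $\Q(\sqrt{-q_e})$ is unramified at these $q_j$.
The equation
\[
X^2+q_e(2Y+1)^2=1
\]
then has a solution in $\Z[1/p]$ with $2Y+1=uv/p$. If $e$ never enters, all primes
of $\calS$ are inert in $\Q(\sqrt{-q_e})$. A solution in $\Z[\calS^{-1}]$ would then
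lie in $\Z^2$, which is impossible. So $\HTP_2(\Z[\calS^{-1}])$ computes the
Halting Problem.
\end{remark}

\begin{remark}
\label{rem:highdim}
No computable co-infinite $\calS$ settles $V(\Q)$ for all varieties $V$. By
\cite{BB2}, a single polynomial defines $\Z$ in every subring of $\Q$. Hence there
is a polynomial $f(T,\vec X)$ whose zeros in any subring have as first coordinates
exactly the primes outside $\calS$. Then $f^2+(TY-1)^2$ has a zero in every
semilocal subring of $\Q$, but none in $\Z[\calS^{-1}]$.
\end{remark}

\subsection{Arbitrary natural density}

The following statement is what allows us to control upper density. Note that
$\calB$ does not depend on $P$.

\begin{prop}
\label{prop:move}
Let $\calF$ be a family over $K$ and let $\eps>0$. There is a finite set $\calB$ of
primes such that for every $P\in\calF$ there is $P'\in\calF$ with
\[
\den(P')\cap\calB=\den(P)\cap\calB
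\qquad\text{and}\qquad
\den(P')-\calB\ \text{ $\eps$-sparse.}
\]
\end{prop}

\begin{corollary}[The basic step]
\label{cor:step}
Given a family $\calF$, a rational $\eps>0$ and an oracle for a set $\calA$ of
primes, one can find either
\begin{itemize}
\item[(a)] a finite set $\calU$, disjoint from $\calA$, that blocks $\calF$, or
\item[(b)] a point $P\in\calF$ such that $\den(P)-\calA$ is $\eps$-sparse.
\end{itemize}
\end{corollary}
\begin{proof}
Both conditions can be checked, so it suffices to show that one of them can be
met. Take $\calB$ from Proposition \ref{prop:move}. If $\calB-\calA$ does not block
$\calF$, then $\den(P)\cap\calB\subseteq\calA$ for some $P\in\calF$, and the
corresponding $P'$ satisfies (b).
\end{proof}

The \emph{witness} of a basic step is the finite set $\calU$ in case (a) and
$\den(P)$ in case (b). Its set of \emph{new primes} is empty in case (a) and is
$\den(P)-\calA$ in case (b).

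\begin{theorem}
\label{thm:enlarge}
Every set $\calA$ of primes is contained in a generic set $\calS\leq_T\calA$ such
that $\calS-\calA$ has natural density zero. If $\calA$ is co-infinite, then
$\calS$ can be chosen co-infinite.
\end{theorem}
\begin{proof}
Let $\calS_0=\calA$ and $b_0=0$. At stage $j\geq1$, apply the basic step to
$\calF_j$ and $\calS_{j-1}$ with
\begin{equation}
\label{eq:eps}
\eps_j=\min\bigl(2^{-j},\,1/(b_{j-1}+1)\bigr).
\end{equation}
Add the new primes to $\calS_{j-1}$ to form $\calS_j$. They all have index greater
than $b_{j-1}$. Choose $b_j>b_{j-1}$ beyond the witness. If $\calA$ is co-infinite,
require also that $b_j\notin\calS_j$.

The set $\calS=\bigcup_j\calS_j$ agrees with $\calS_j$ on $[1,b_j]$. So it is
computable from $\calA$, it settles each $\calF_j$, and it is co-infinite when
$\calA$ is. Lemma \ref{lem:union} gives the density of $\calS-\calA$.
\end{proof}

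\begin{corollary}
\label{cor:computable}
For every limit computable $r\in[0,1]$ there is an infinite and co-infinite
computable set $\calS$ of natural density $r$ such that $R=\Z[\calS^{-1}]$
satisfies $\HTP(R)\equiv_T\HTP(\Q)$ and $\HTP_2(R)\leq_T\HTP_2(\Q)$, and such that
solvability of a quadratic equation over $R$ is decidable.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:densities} to $r,1-r$ and Theorem \ref{thm:enlarge} to
$\calA_1$. Then use Propositions \ref{prop:known} and \ref{prop:generic}.
\end{proof}

\subsection{Complementary rings}

\begin{theorem}
\label{thm:complements}
Let $\calA_1,\dots,\calA_m$ be a partition of $\calP$ into infinite computable
sets. There is a partition of $\calP$ into infinite computable generic sets
$\calS_1,\dots,\calS_m$ such that each $\calS_l$ differs from $\calA_l$ by a set of
natural density zero.
\end{theorem}
\begin{proof}
List all pairs $(\calF,l)$ with $\calF$ a family and $1\leq l\leq m$. Start from the
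given partition and $b_0=0$. At stage $j$, take the $j$-th pair and apply the basic
step to $\calF$ and the current $l$-th part, with $\eps_j$ as in \eqref{eq:eps}.
Move the new primes into the $l$-th part. Choose $b_j$ beyond the witness, and so
large that $(b_{j-1},b_j]$ meets every part.

No prime in $[1,b_j]$ moves after stage $j$. The limiting partition is therefore
computable, and its parts are infinite and generic. By Lemma \ref{lem:union}, the
primes that ever move have density zero.
\end{proof}

Together with Lemma \ref{lem:densities} and Proposition \ref{prop:generic}, this
gives the following.

\begin{corollary}
\label{cor:complements}
If $r_1,\dots,r_m$ are nonnegative limit computable reals with sum $1$, then
$\calP$ can be partitioned into infinite computable sets $\calS_l$ of natural
density $r_l$ with $\HTP_2(\Z[\calS_l^{-1}])\leq_T\HTP_2(\Q)$ for all $l$. \qed
\end{corollary}

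\subsection{One set for all larger rings}

To treat all supersets at once, we need finitely many points that together account
for every possible pattern of denominators.

\begin{prop}
\label{prop:cover}
Let $\calF$ be a family over $K$ and let $\eps>0$. There are a finite set
$\calG\subseteq\calF$ and finite sets of primes $\calD',\calD''$, with $\calD'$
$\eps$-sparse and $\tau(\calD'')<\eps$, such that for every $P\in\calF$ some
$P'\in\calG$ satisfies
\begin{equation}
\label{eq:cover}
\den(P')\subseteq\den(P)\cup\calD'\cup\calD''.
\end{equation}
Under \textup{(QRH)} one can take $\calD''=\emptyset$.
\end{prop}

\begin{theorem}
\label{thm:universal}
There is a computable set $\calT$ of Dirichlet density zero such that every
$\calS\supseteq\calT$ is generic, and hence satisfies
$\HTP_2(\Z[\calS^{-1}])\leq_T\calS\oplus\HTP_2(\Q)$. Under \textup{(QRH)}, there is
such a set of natural density zero.
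\end{theorem}
\begin{proof}
For each $j$, search for $\calG_j,\calD_j',\calD_j''$ as in Proposition
\ref{prop:cover}, with $\calF=\calF_j$ and $\eps=2^{-j}$. The search is effective.
Indeed, put $\calU_j=\bigcup_{P'\in\calG_j}\den(P')$. Condition \eqref{eq:cover}
depends on $P$ only through $\den(P)\cap\calU_j$, and Proposition
\ref{prop:patterns} lists these sets.

Let $\calT=\bigcup_j(\calD_j'\cup\calD_j'')$. Every $i\in\calD_j'\cup\calD_j''$
satisfies $i\log3i\geq2^j$, so $\calT$ is computable. The set $\bigcup_j\calD_j'$
has natural density zero. Since the $i$-th prime is asymptotic to $i\log i$, the
reciprocals of the primes in $\bigcup_j\calD_j''$ have a finite sum. Thus $\calT$
has Dirichlet density zero. Under (QRH) we search with $\calD_j''=\emptyset$, and
the natural density is zero.

Let $\calS\supseteq\calT$. If $\calU_j-\calS$ does not block $\calF_j$, then
$\den(P)\cap\calU_j\subseteq\calS$ for some $P\in\calF_j$. By \eqref{eq:cover}, some
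$P'\in\calG_j$ has $\den(P')\subseteq\calS$. So $\calS$ settles $\calF_j$.
\end{proof}

\section{Rings $R$ such that $R\equiv_T\HTP_2(R)\equiv_T\HTP_2(\Q)$}
\label{sec:degrees}

We now code a c.e.\ set into $\calS$ by movable markers, as in \cite[\S4]{EMPS}.

\begin{theorem}
\label{thm:B}
Let $B\subseteq\Z_{>0}$ be c.e.\ and let $r\in[0,1]$ be limit computable. There is
an infinite and co-infinite generic c.e.\ set $\calS\equiv_TB$ of natural density
$r$. If $B\geq_T\HTP_2(\Q)$, then $\calS\equiv_T\HTP_2(\Z[\calS^{-1}])\equiv_TB$.
\end{theorem}
\begin{proof}
Start with an infinite and co-infinite computable set $\calA$ of density $r$. At
any time the current set will be the union of $\calA$ and a known finite set. Put
$b_0=0$. To \emph{perform step $j$} means to apply the basic step to $\calF_j$ and
the current set, with $\eps_j$ as in \eqref{eq:eps}, to add the new primes, and
then to choose a marker $b_j$. The marker is chosen outside the current set, beyond
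the witness, and greater than both $b_{j-1}$ and $2^j$.

Enumerate $B$ so that at most one number $k$ enters at stage $s$, and $k<s$. If no
number enters at stage $s$, perform step $s$. If $k$ enters, add the markers
$b_k,\dots,b_{s-1}$ to the current set, and then perform steps $k,\dots,s$ in order,
with new markers. Let $\calS$ be the c.e.\ set so obtained.

Step $j$ is performed at most $j+1$ times. Each performance contributes a finite
$2^{-j}$-sparse set and at most one marker, which exceeds $2^j$. Since
$\sum(j+1)2^{1-j}<\infty$, Lemma \ref{lem:union} shows that $\calS$ has density $r$.
After the last performance of step $j$, nothing in $[1,b_j]$ is added. Hence
$\calS$ settles $\calF_j$ and omits the final marker $b_j$. So $\calS$ is generic
and co-infinite.

With a $B$-oracle we can find the last performance of step $j$, and so determine
$\calS\cap[1,2^j]$. With an $\calS$-oracle we can find a stage $s\geq k$ at whose end
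the current marker $b_k$ is not in $\calS$. Then $k$ cannot enter $B$ after stage
$s$. Thus $\calS\equiv_TB$. The last assertion follows from Proposition
\ref{prop:generic}.
\end{proof}

Taking $B=\HTP_2(\Q)$ and applying Proposition \ref{prop:known}, we obtain our main
result.

\begin{corollary}
\label{cor:main}
For every limit computable $r\in[0,1]$ there is an infinite and co-infinite c.e.\
set $\calS$ of natural density $r$ such that $R=\Z[\calS^{-1}]$ satisfies
$\HTP(R)\equiv_T\HTP(\Q)$ and $\calS\equiv_T\HTP_2(R)\equiv_T\HTP_2(\Q)$. \qed
\end{corollary}

\section{Computing semilocal points from $\HTP_2(K)$}
\label{sec:oracle}

From now on $K$ is any number field. The two propositions of this section replace
the diophantine definitions of semilocal rings used in \cite{EMPS}. We use the
decidability of the first-order theory of the valued field $K_\pp$ with constants
from $K$, which is uniform in $\pp$ \cite{AK,PR}.

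For an elliptic family, let $\Lambda_\pp$ be the set of points of $E(K_\pp)$ at
which every coordinate of $x$ is finite and integral. It is open and closed in the
compact group $E(K_\pp)$. Hence it is invariant under translation by a subgroup of
finite index.

\begin{prop}
\label{prop:patterns}
Given a family $\calF$ and a finite set $\calU$ of primes, one can compute
$\{\den(P)\cap\calU:P\in\calF\}$.
\end{prop}
\begin{proof}
Suppose that $\calF$ is rational. For $\pp\in\calU$, the set
$\{z\in K_\pp^d:g(z)\neq0\}$ is divided into two open sets according to whether
$x(z)$ is integral. We can decide which of the two are nonempty. By weak
approximation, every choice of a nonempty one for each $\pp\in\calU$ is realized by
some $z\in K^d$.

Suppose that $\calF$ is elliptic. Search for $m\geq1$ such that translation by $m$
times each generator of $\Gamma$ preserves $\Lambda_\pp$ for all $\pp\in\calU$. Such
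an $m$ exists, and the condition is first-order. Each coset of $m\Gamma$ is
infinite, so it has a representative that is not a pole. Evaluate $x$ at such
representatives.
\end{proof}

For curves of genus at least two, the next result is an observation of Kim
\cite{Kim}.

\begin{prop}
\label{prop:decompose}
If $V$ is an affine variety of dimension at most one, then $V(K)$ is a finite union
of families, which can be computed with an oracle for $\HTP_2(K)$. If $V$ is
defined by one equation of degree at most two, the same holds without an oracle.
\end{prop}
\begin{proof}
Let $C$ be a smooth projective geometrically irreducible curve. We claim that the
oracle decides whether a given finite list of points is all of $C(K)$. Choose a
birational plane model $f(X,Y)=0$, monic in $Y$. Let $\Sigma\subseteq K$ consist of
the roots in $K$ of the discriminant of $f$ with respect to $Y$ and the finite
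values of $X$ on the list. The points of $C(K)$ with $X\in\Sigma\cup\{\infty\}$ can
be computed directly. The others correspond to the zeros of $f$ with
$X\notin\Sigma$. Choose $b\in K$ with $f(a,b)\neq0$ for all $a\in\Sigma$. Then $f$
has a zero with $X\notin\Sigma$ if and only if
\[
f\Bigl(X,\ b+Y\prod_{a\in\Sigma}(X-a)\Bigr)\in\HTP_2(K).
\]
This proves the claim.

We can therefore decide whether $C(K)$ is empty. Suppose that it is not. In genus
zero, we parametrize $C$. In genus at least two, $C(K)$ is finite \cite{Fal}, and we
search for points until the list is complete. In genus one, $C$ is an elliptic
curve $E$. We apply the claim to the finitely many $2$-coverings representing its
$2$-Selmer group. This gives representatives of $E(K)/2E(K)$, and from them
generators of $E(K)$ \cite[VIII.3 and X.4]{Sil}.

Now let $\dim V\leq1$, and assume that $V$ is reduced. Apart from a computable
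finite set of isolated or singular points, every point of $V(K)$ lies on a
geometrically irreducible component and lifts to its smooth projective model. The
first assertion follows.

Finally, let $V$ be given by $f=0$ with $\deg f\leq2$. The linear case is clear.
Otherwise the Hasse--Minkowski theorem lets us decide whether $f$ has a nonsingular
zero. If it has none, then $V(K)$ is empty or an affine subspace. If $P$ is one,
write $f(P+v)=\lambda(v)+q(v)$ with $\lambda$ a nonzero linear form and $q$ a
quadratic form. The rational family $P-\lambda(z)z/q(z)$ lies in $V(K)$ and contains
every zero $P+v$ with $\lambda(v)\neq0$. The remaining zeros lie in a hyperplane,
and we use induction on the number of variables.
\end{proof}

\section{Points with sparse denominators}
\label{sec:sparse}

Here we prove Propositions \ref{prop:move} and \ref{prop:cover}. Nothing in this
section needs to be effective. The letter $q$ denotes a rational prime and $y$ a
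large integer. Constants implied by $\ll$ depend only on $K$ and the family. Each
proof has a parameter $L$, chosen last, and $O_*(\cdot)$ denotes a bound whose
constant may depend on all the choices made before $L$.

\subsection{Rational families}

For rational families the set $\calB$ can be chosen independently of $\eps$.

\begin{lemma}
\label{lem:rational}
For a rational family $\calF$ there is a finite set $\calB$ such that, for all
$P\in\calF$ and $\eps>0$, some $P'\in\calF$ has
$\den(P')\cap\calB=\den(P)\cap\calB$ and $\sigma(\den(P')-\calB)\leq\eps$.
\end{lemma}
\begin{proof}
Let $\delta=\deg g$. Let $\calB$ consist of the primes that have norm at most
$\delta$ or divide all coefficients of $g$. Write $\ell_i$ for the residue
characteristic of $\pp_i$. The series $\sum1/(i\ell_i)$ converges by the
Cauchy--Schwarz inequality. Choose $y$ so that $\ell_i\leq y$ for $i\in\calB$ and
$\delta\sum_{\ell_i>y}1/(i\ell_i)\leq\eps/8$.

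By strong approximation there is $z_0\in K^d$, integral outside $\calB$, with the
following properties. First, $g(z_0)\neq0$ and
$\den(x(z_0))\cap\calB=\den(P)\cap\calB$. Second, $g(z_0)$ is a unit at each
$i\notin\calB$ with $\ell_i\leq y$. These are open conditions at finitely many
primes. So, for a suitable power $M$ of $y!$, they hold for all $z=z_0+Mt$ with
$t\in\Z^d$ and $g(z)\neq0$. For such $z$, the set $\den(x(z))-\calB$ is contained in
\[
\calD=\{i:\ell_i>y,\ g(z)\equiv0\bmod\pp_i\}.
\]

Choose $t$ uniformly in $\{1,\dots,L\}^d$. If $\ell_i>y$, each coordinate of $z$
takes a given value modulo $\pp_i$ with probability at most $1/\ell_i+1/L$. The
Schwartz--Zippel bound gives $\Pr(i\in\calD)\leq\delta(1/\ell_i+1/L)$. For large
$L$, therefore, $\sigma(\calD\cap[1,L])$ has expectation at most $\eps/4$, and it is
at most $\eps/2$ with probability at least $1/2$. Also $\Pr(g(z)=0)\leq\delta/L$.
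When $g(z)\neq0$ we have $|\calD|=O_*(\log L)$, so the indices above $L$ contribute
$O_*(L^{-1}\log L)$ to $\sigma(\calD)$. Hence some $t$ gives the required point.
\end{proof}

This proves Proposition \ref{prop:move} for rational families. For Proposition
\ref{prop:cover}, apply the lemma with $\eps/2^{|\calB|}$ once for each of the sets
$\den(P)\cap\calB$. Let $\calG$ consist of the resulting points, let
$\calD'=\bigcup_{P'\in\calG}\den(P')-\calB$, and let $\calD''=\emptyset$.

\subsection{Reductions of an elliptic family}

Fix an elliptic family, given by $E$, $\Gamma$ and $x$. For $Q\in\Gamma$ put
$\den(Q)=\{\pp:Q\notin\Lambda_\pp\}$. If $Q$ is not a pole, this is $\den(x(Q))$, and
comparison with the canonical height $\hat h$ gives
\begin{equation}
\label{eq:height}
|\den(Q)|\ll1+\hat h(Q).
\end{equation}
Let $\delta\geq1$ bound the sum of the degrees of the coordinates of $x$. There are
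at most $\delta$ poles. Let $k_i$ be the residue field of $\pp_i$. Outside a finite
set $\calB_0$ of primes, $E$ has good reduction, the constant coordinates of $x$ are
integral, and the others extend to finite morphisms to $\mathbb P^1$ of the same
degree. Thus for $i\notin\calB_0$ there is a set $Z_i\subseteq E(k_i)$ such that
\begin{equation}
\label{eq:Z}
|Z_i|\leq\delta,\qquad i\in\den(Q)\iff(Q\bmod\pp_i)\in Z_i .
\end{equation}
We always take $y$ so large that translation by $y!\,\Gamma$ preserves $\Lambda_\pp$
for all $\pp\in\calB_0$.

Fix $P_0\in\Gamma$ of infinite order. For $i\notin\calB_0$, let $o_i$ be its order
modulo $\pp_i$ and let $\nu_i=|E(k_i)|$. Indices in $\calB_0$ are omitted wherever
these symbols occur. The height of $mP_0$ gives the familiar bound (compare
\cite{GM})
\begin{equation}
\label{eq:count}
|\{i:o_i\mid m\}|\ll m^2 .
\end{equation}
So $|\{i:o_i\leq u\}|\ll u^3$, and the $j$-th smallest of the $o_i$ is
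$\gg j^{1/3}$. Summing over dyadic intervals, we get
\begin{equation}
\label{eq:tail}
\sum_{i>N}\frac1{i\,o_i^{\alpha}}\ll N^{-\alpha/3}
\qquad(\alpha=\tfrac12\text{ or }1).
\end{equation}

We use two forms of Chebotarev's theorem. Let $F/K$ be Galois with group $G$. Let
$d_F$ be the absolute value of the discriminant of $F$, and let $C\subseteq G$ be
stable under conjugation. Let $\pi_C(X)$ count the unramified primes of $K$ of norm
at most $X$ with Frobenius in $C$. By \cite[Theorem 1.4]{LMO}, for an absolute
constant $c_0$,
\[
\pi_C(X)\ll\frac{|C|}{|G|}\operatorname{Li}(X)
\qquad\text{if }\log X\geq c_0(\log3d_F)^{9/8}.
\]
Under (QRH), the explicit formula of \cite{LO} gives (see
\cite[Theorem 1.1]{FSW} for a sharper form)
\[
\pi_C(X)=\frac{|C|}{|G|}\operatorname{Li}(X)
+O_\theta\bigl(X^{1-\theta/2}([F:\Q]+\log d_F)^2\bigr).
\]

\begin{lemma}
\label{lem:cheb}
There is a constant $c$ such that, for every prime power $m$,
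\[
|\{i\leq s:m\mid\nu_i\}|\ll s/\sqrt m\qquad\text{whenever }\log s\geq cm^5.
\]
Under \textup{(QRH)}, the bound holds whenever $s\geq m^c$.
\end{lemma}
\begin{proof}
Let $F=K(E[m])$, with group $G\subseteq\GL_2(\Z/m\Z)$. It has degree at most $m^4$
over $K$ and is unramified outside $\calB_0$ and the primes dividing $m$. Hence
$\log d_F\ll m^4\log m$ by \cite[\S1]{Se81}. For the remaining primes,
$\nu_i\equiv\det(1-\gamma)\bmod m$, where $\gamma$ is a Frobenius element.

The image of Galois in $\GL_2(\widehat\Z)$ contains an open subgroup of the
scalars. This follows from Serre's open image theorem, or from the theory of
complex multiplication when that applies \cite[\S4]{Se72}. So $G$ contains a
subgroup of $\gg m$ scalars. For fixed $\gamma\in G$, the polynomial
$\det(1-\lambda\gamma)$ is quadratic in $\lambda$ with unit leading coefficient, and
so has at most $2\sqrt m$ roots modulo $m$. Counting in each coset of the scalars,
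we find that the proportion of $\gamma\in G$ with $\det(1-\gamma)=0$ is
$\ll m^{-1/2}$. Now apply the estimates above, with $X$ the norm of $\pp_s$.
\end{proof}

For $q\leq y$, let $m_q$ be the least power of $q$ that is at least $y^4$, so that
$m_q<y^5$. Put
\[
\kappa=y^{26},\qquad M_y=(y!)^{\kappa},\qquad
\calI_y=\{i:q^{\kappa}\mid\nu_i\text{ for some }q\leq y\}.
\]

\begin{corollary}
\label{cor:smallprimes}
For large $y$, the set $\calI_y$ is $O(1/y)$-sparse.
\end{corollary}
\begin{proof}
If $i\in\calI_y$, then $\nu_i\geq2^\kappa$, and so $\log i\gg y^{26}$ by Hasse's
bound. Thus if $\calI_y$ meets $[1,s]$, Lemma \ref{lem:cheb} applies to $s$ and
each $m_q$. As $m_q\mid q^\kappa$, it gives $|\calI_y\cap[1,s]|\ll y\cdot s/y^2$.
\end{proof}

\subsection{Moving one point}

Along a progression $Q+tMP_0$, each prime occurs in the denominator for $t$ in a
few residue classes. We have no way to rule out that these classes cover $\Z$. So we
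look for a $t$ that lies in few of them at every scale. A bound on the expected
number at each scale is not enough, because there are too many scales. We choose
$M$ by an extremal condition, which lets us spread the congruences thinly over the
prime factors of their moduli, and then we bound the sum of the variances.
Conditioning prime by prime is familiar from work on covering systems, such as
\cite{Hough}.

\begin{proof}[Proof of Proposition \ref{prop:move} for elliptic families]
Put $\eta=\eps/11$ and $\mu_q=3\delta\log q/(q-1)$. Choose $y\geq4$ so large that
$\calI_y$ is $\eta$-sparse and
\begin{equation}
\label{eq:y}
2\delta/y\leq\eta,\qquad4\sum_{q>y}\mu_q^2\leq\eta^2/4 .
\end{equation}

\smallskip\noindent\emph{Step 1: the choice of $\calB$.}
Let $\Phi(m)=\sigma(\{i:o_i\mid m\})$. By \eqref{eq:count},
$\Phi(m)\leq2\log m+O(1)$. Hence $\Phi(m)-3\log m$ attains a maximum on the positive
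multiples of $M_y$, say at $M$. Put
\[
\calB=\calB_0\cup\{i:o_i\mid M\},\qquad\calI=\calP-(\calB\cup\calI_y).
\]
The set $\calB$ is finite. For $i\in\calI$, let $d_i=o_i/\gcd(o_i,M)$ be the order of
$MP_0$ modulo $\pp_i$. Then $d_i>1$, and all prime factors of $d_i$ exceed $y$
because $i\notin\calI_y$. The choice of $M$ gives, for every $m\geq1$,
\begin{equation}
\label{eq:hall}
\sum_{i\in\calI,\ d_i\mid m}\frac1i\leq\Phi(Mm)-\Phi(M)\leq3\log m .
\end{equation}
Since $d_i\geq o_i/M$, by \eqref{eq:tail} we can fix $N$ with
\begin{equation}
\label{eq:N}
\delta\sum_{i\in\calI,\ i>N}\frac1{i\sqrt{d_i}}\leq\frac\eta8 .
\end{equation}
Let $\calJ=\calI\cap[1,N]$, and let $H$ be the least common multiple of the $d_i$
with $i\in\calJ$.

Now let $P=x(Q)$ be given, and put $Q_t=Q+tMP_0$. Then
$\den(Q_t)\cap\calB=\den(Q)\cap\calB$ for all $t\in\Z$. For $i\in\calI$, the set
$A_i=\{t:i\in\den(Q_t)\}$ is a union of at most $\delta$ classes modulo $d_i$, by
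\eqref{eq:Z}.

\smallskip\noindent\emph{Step 2: a matching.}
There are weights $w(i,q^a)\geq0$, indexed by $i\in\calJ$ and the prime powers
$q^a\mid d_i$ with $a\geq1$, such that
\begin{equation}
\label{eq:weights}
\sum_{q^a}w(i,q^a)=\frac1i\quad\text{for each }i,\qquad
\sum_iw(i,q^a)\leq3\log q\quad\text{for each }q^a .
\end{equation}
By the weighted form of Hall's theorem \cite{Gale}, it suffices to check that for
each $\calJ'\subseteq\calJ$, the demand $\sigma(\calJ')$ is at most the sum of
$3\log q$ over the prime powers $q^a$ dividing some $d_i$ with $i\in\calJ'$. That
sum is $3\log m$, where $m$ is the least common multiple of these $d_i$. So the
condition follows from \eqref{eq:hall}.

\smallskip\noindent\emph{Step 3: the primes in $\calJ$.}
For $q\mid H$ and $j\geq0$, let $Y_{q,j}(t)$ be the sum of those weights $w(i,q^a)$
for which $2^j\leq i<2^{j+1}$ and $t$ is congruent modulo $q^a$ to an element of
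$A_i$. It depends only on the $q$-component of $t\bmod H$. Put
\[
Y_q=\sum_jY_{q,j},\qquad X_j=\sum_qY_{q,j}.
\]
By \eqref{eq:weights}, the mean of $Y_q$ on $\Z/H\Z$ is at most
$\sum_{a\geq1}3\delta q^{-a}\log q=\mu_q$. Let
\[
\Omega=\{t\in\Z/H\Z:Y_q(t)\leq2\mu_q\text{ for all }q\mid H\}.
\]
Under the Chinese Remainder Theorem, $\Omega$ is a product set. By Markov's
inequality each factor has density at least $1/2$. So for $t$ uniform in $\Omega$,
the $q$-components are independent, and each class modulo a prime power
$q^a\mid H$ has probability at most $2q^{-a}$. For this distribution,
\eqref{eq:y} gives
\[
\Ex X_j\leq\frac{2\delta}y\sum_{2^j\leq i<2^{j+1}}\frac1i\leq\eta,
\qquad
\sum_j\Var X_j=\sum_q\sum_j\Var Y_{q,j}\leq\sum_q\Ex Y_q^2\leq\frac{\eta^2}4 .
\]
By Chebyshev's inequality, with probability at least $3/4$ we have $X_j\leq2\eta$
for all $j$ at once. If $i\in\calJ$ and $t\in A_i$, then all the weights of $i$ are
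counted. In that event, then, $\den(Q_t)\cap\calJ$ has at most $2^{j+2}\eta$
elements in $[2^j,2^{j+1})$ for every $j$, and so it is $8\eta$-sparse.

\smallskip\noindent\emph{Step 4: the remaining primes.}
Represent $\Omega$ in $\{0,\dots,H-1\}$. Take $t=v+Hu$, where $v\in\Omega$ and
$u\in\{1,\dots,L\}$ are uniform and independent. Let $i\in\calI$, let
$h=\gcd(d_i,H)$, and let $\omega$ be the number of distinct prime factors of $d_i$.
Then $2^\omega\leq\sqrt{d_i}$, since these factors exceed $4$. A congruence on $t$
modulo $d_i$ determines $v$ modulo $h$, and then $u$ modulo $d_i/h$. Therefore
\[
\Pr(t\in A_i)\leq\delta\min\Bigl(1,\frac{2^\omega}h\Bigr)
\Bigl(\frac h{d_i}+\frac1L\Bigr)\leq\frac\delta{\sqrt{d_i}}+\frac\delta L .
\]
For large $L$, \eqref{eq:N} shows that $\sigma(\den(Q_t)\cap\calI\cap(N,L^3])$ has
expectation at most $\eta/4$. So it is at most $\eta$ with probability at least
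$3/4$. The probability that $Q_t$ is a pole is at most $\delta/L$. If it is not a
pole, then $|\den(Q_t)|=O_*(L^2)$ by \eqref{eq:height}, and the part of $\den(Q_t)$
above $L^3$ is $\eta$-sparse for large $L$.

Thus there is a $t$ for which $Q_t$ is not a pole and the events of Steps 3 and 4
both occur. The set $\den(Q_t)-\calB$ is covered by its intersections with
$\calI_y$, $\calJ$, $\calI\cap(N,L^3]$ and $(L^3,\infty)$. It is therefore
$11\eta$-sparse, and we take $P'=x(Q_t)$.
\end{proof}

\subsection{Moving all points at once}

For Proposition \ref{prop:cover} we need a point in every coset of $M\Gamma$. The
cosets are too numerous to treat separately, so we choose representatives whose
reductions have the same $q$-primary parts for all $q>y$.

\begin{proof}[Proof of Proposition \ref{prop:cover} for elliptic families]
Let $P_1,\dots,P_\rho$ generate $\Gamma$. For $i\notin\calB_0$, let $\Gamma_i$ be the
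image of $\Gamma$ in $E(k_i)$ and let $e_i$ be its exponent, so that
$o_i\mid e_i\mid\nu_i$. For large $y$ put
\[
M=M_y,\quad N=M^{4(\rho+1)},\quad\calB=\calB_0\cup\{i:e_i\mid M\},\quad
\calI=\calP-(\calB\cup\calI_y).
\]
For $i\in\calI$, write $e_i=a_ir_i$, where $r_i$ is the largest divisor of $e_i$
prime to $y!$. Then $a_i\mid M$, $r_i>y$ and $r_i\geq o_i/M$. The group $M\Gamma_i$
is the prime-to-$y!$ part of $\Gamma_i$, and it has order at least $r_i$.

Let $H$ be the product of the $r_i$ with $i\in\calI$ and $i\leq N$. Since $H$ is
prime to $M$, we can choose representatives $R_1,\dots,R_h$ of $\Gamma/M\Gamma$ in
$H\Gamma$. Here $h\leq M^\rho$. Choose $t$ uniformly in $\{1,\dots,L\}^\rho$, and put
\[
\Theta=M(t_1P_1+\dots+t_\rho P_\rho),\qquad
\calD=\bigcup_{k=1}^h\den(R_k+\Theta)-\calB .
\]
With probability $1-O_*(1/L)$, no $R_k+\Theta$ is a pole. In that case let
$\calG=\{x(R_k+\Theta):k\leq h\}$. By \eqref{eq:height}, we then have
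$|\calD|=O_*(L^2)$, so the indices above $L^3$ contribute $O_*(1/L)$ to
$\sigma(\calD)$ and $\tau(\calD)$. If $Q\equiv R_k\bmod M\Gamma$, then $\den(Q)$ and
$\den(R_k+\Theta)$ agree on $\calB$. Hence
$\den(R_k+\Theta)\subseteq\den(Q)\cup\calD$. It remains to show that $\calD$ can be
made small.

Let $i\in\calI$. Let $u_j$ be the order of $MP_j$ in the quotient of $E(k_i)$ by the
subgroup generated by $MP_1,\dots,MP_{j-1}$, so that $\prod u_j=|M\Gamma_i|$. The
reduction of $\Theta$ determines $t_\rho$ modulo $u_\rho$; given $t_\rho$, it
determines $t_{\rho-1}$ modulo $u_{\rho-1}$; and so on. So $\Theta$ has a given
reduction with probability at most $\prod(1/u_j+1/L)\leq1/r_i+2^\rho/L$.

If $i\leq N$, the prime-to-$y!$ component of every $R_k\bmod\pp_i$ is zero. So if
$i\in\calD$, the reduction of $\Theta$ is the prime-to-$y!$ component of an element
of $Z_i$. This leaves at most $\delta$ possibilities in all. If $i>N$, there are at
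most $\delta$ possibilities for each $k$. Thus, uniformly for $i\in\calI$,
\begin{equation}
\label{eq:prob}
\Pr(i\in\calD)\leq O_*(1/L)+
\begin{cases}
\delta/r_i&\text{if }i\leq N,\\
\delta M^{\rho+1}/o_i&\text{if }i>N.
\end{cases}
\end{equation}
Since $r_i>y$ and $\log\log N\ll\log y$, we get from \eqref{eq:tail} that
\[
\limsup_{L\to\infty}\Ex\,\tau(\calD\cap\calI\cap[1,L^3])
\ll\frac{\log y}y+M^{\rho+1}N^{-1/3}.
\]
This tends to $0$ as $y\to\infty$. Take $y$ and then $L$ large. By Markov's
inequality and Corollary \ref{cor:smallprimes}, for some $t$ the sets
$\calD'=\calD\cap\calI_y$ and $\calD''=\calD\cap\calI$ are as required.

Now assume (QRH), and let
\[
\calJ=\{i\in\calI:\log i>y^{3/4},\ \log a_i>y^{2/3}\}.
\]
If $\log s>y^{3/4}$ and $y$ is large, Lemma \ref{lem:cheb} applies to every prime
power below $y^5$. So all but $O(s/y)$ of the indices $i\leq s$ in $\calI$ have
$m_q\nmid\nu_i$ for every $q\leq y$. Over these indices,
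\[
\sum_i\log a_i\ll s\sum_{q\leq y}\sum_{b\geq1}\frac{\log q}{q^{b/2}}\ll s\sqrt y .
\]
Hence $\calJ$ is $O(y^{-1/6})$-sparse. For $i\in\calI-\calJ$ we use $r_i>y$ when
$\log i\leq y^{3/4}$, and $r_i\geq o_i\exp(-y^{2/3})$ otherwise. Then \eqref{eq:prob}
and \eqref{eq:tail} give
\[
\limsup_{L\to\infty}\Ex\,\sigma\bigl(\calD\cap(\calI-\calJ)\cap[1,L^3]\bigr)
\ll y^{-1/4}+\exp\bigl(y^{2/3}-\tfrac13y^{3/4}\bigr)+M^{\rho+1}N^{-1/3}.
\]
This also tends to $0$. So for suitable $y$, $L$ and $t$ the whole of $\calD$ is
$\eps$-sparse, and we take $\calD'=\calD$.
\end{proof}

\section{Number Fields}
\label{sec:numberfields}

The results of \S\ref{sec:definitions}, \S\ref{sec:oracle} and \S\ref{sec:sparse}
were proved over an arbitrary number field $K$. Apart from the two remarks,
\S\ref{sec:examples} and \S\ref{sec:degrees} used only two facts about $\Q$. One is
the size of the $i$-th prime, and by the prime ideal theorem the norm of $\pp_i$ is
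again asymptotic to $i\log i$. The other is the use of $pX-1$ to test whether
$p\in\calS$. Over $K$ we use $X-a$, where $a\in K$ has $\den(a)=\{\pp\}$. Such an $a$
exists by strong approximation and can be found by search. The same proofs
therefore give the following statements.

\begin{theorem}
Let $K$ be a number field and let $r\in[0,1]$ be limit computable. For every c.e.\
set $B\geq_T\HTP_2(K)$, and in particular for $B=\HTP_2(K)$, there is an infinite
and co-infinite c.e.\ set $\calS$ of primes of $K$, of natural density $r$, with
\[
\HTP(\calO_{K,\calS})\equiv_T\HTP(K)\qquad\text{and}\qquad
\calS\equiv_T\HTP_2(\calO_{K,\calS})\equiv_TB .
\]
\end{theorem}

\begin{theorem}
Let $r_1,\dots,r_m$ be nonnegative limit computable reals with sum $1$. The primes
of $K$ can be partitioned into infinite computable generic sets $\calS_l$ of natural
density $r_l$. Each ring $R=\calO_{K,\calS_l}$ satisfies $\HTP(R)\equiv_T\HTP(K)$ and
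$\HTP_2(R)\leq_T\HTP_2(K)$, and solvability of a quadratic equation over $R$ is
decidable.
\end{theorem}

\begin{theorem}
There is a computable set $\calT$ of primes of $K$, of Dirichlet density zero, such
that every $\calS\supseteq\calT$ is generic and satisfies
$\HTP_2(\calO_{K,\calS})\leq_T\calS\oplus\HTP_2(K)$. Under \textup{(QRH)}, the set
$\calT$ can be chosen of natural density zero.
\end{theorem}

As over $\Q$, only the clauses about the full problem $\HTP$ rely on
\cite{BB1,BB2}.

\end{document}
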